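# Grothendieck subgroups of an acyclic group with prescribed homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $d$ we construct one acyclic, residually finite, biautomatic group $G_d$ with a finite classifying space and the following property. Any recursively presented abelian groups $A_2,\dots,A_d$ occur as the entire reduced homology of a finitely generated subgroup $P<G_d$ whose inclusion induces an isomorphism of profinite completions. One can take $P$ finitely presented if and only if $A_2$ is finitely generated. The main tool is a virtually special Rips construction with finitely generated acyclic kernel.

## 1. Introduction

Homology has integer coefficients unless stated otherwise. A group is of *type F* if it has a finite classifying space. "No finite quotients" means no non-trivial ones. A subgroup $P$ of a residually finite group $G$ is a *Grothendieck subgroup* if $\widehat P\to\widehat G$ is an isomorphism. Equivalently, every homomorphism from $P$ to a finite group extends uniquely to $G$.

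### Previous results

Proper finitely generated Grothendieck subgroups were found by Platonov and Tavgen [PT], and finitely presented ones by Bridson and Grunewald [BG]. Bridson and Reid [BR] gave an example in which $G$ is finitely presented and $H_2(P;\mathbb Q)$ is infinite-dimensional. The strongest realisation theorem that I know is the final theorem of [Br].

> **Theorem** (Bridson [Br, Theorem D]). For every recursively presented abelian group $A$ there is a residually finite biautomatic group $G_A$ of type F, with $H_1G_A=H_2G_A=0$, that has a finitely generated Grothendieck subgroup $P_A$ with $H_2P_A\cong A$.

In each degree $n\geq 2$, Echtler [Ec] recently obtained a pair in which $G$ is of type $F_\infty$ and $H_nP$ is not finitely generated. He does not prescribe $H_nP$.

Bridson's proof starts from his Theorem A, which gives a finitely presented acyclic group with no finite quotients containing every finitely presented group. Palmer and Wu [PW] improved this by embedding every group of type $F_n$ in an acyclic group of type $F_n$ with no finite quotients. Their result applies to the universal groups of type $F_n$ and $F_\infty$ constructed in [BM, OA]. The groups it produces have torsion and are not residually finite. We do not use these recent results.

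### New results

**Theorem 1.** For every $d\ge2$ there is an acyclic group $G_d$ with the following properties. It is the fundamental group of a compact, nonpositively curved, virtually special cube complex, so it is of type F, biautomatic, linear over $\mathbb Z$ and residually finite. For all recursively presented abelian groups $A_2,\dots,A_d$, it has a proper, finitely generated Grothendieck subgroup $P$ with
$$H_nP\cong A_n\quad(2\le n\le d),\qquad H_nP=0\quad(n=1\text{ or }n>d).$$
If $A_2$ is finitely generated, then $P$ can be chosen finitely presented.

This strengthens Bridson's theorem in four ways:

1. The ambient group does not depend on the abelian groups.
2. It is acyclic, not just superperfect.
3. The homology of $P$ is prescribed in every degree.
4. The subgroup is finitely presented whenever its homology permits this.

The dependence on $d$ is unavoidable for a group of type F, and the other hypotheses are also necessary.

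**Corollary 2.** A sequence $(A_n)_{n\ge1}$ is the homology of a finitely generated Grothendieck subgroup of some residually finite acyclic group of type F if and only if $A_1=0$, every $A_n$ is recursively presentable, and almost all $A_n$ vanish. For finitely presented subgroups, the only further condition is that $A_2$ be finitely generated.

The presentations need not be "untangled" in the sense of [BDM] and [Br, Corollary B].

Two ingredients are of independent interest. Let $\mathcal V$ denote the class of compact, connected, nonpositively curved (NPC), virtually special cube complexes.

**Theorem 3.** Let $Z$ be a finite connected simplicial complex and $Z'$ a connected subcomplex. There are $Y\in\mathcal V$, a connected locally convex subcomplex $Y'$, and a map $(Y,Y')\to(Z,Z')$ such that each of $Y\to Z$ and $Y'\to Z'$

- induces an isomorphism on homology for every local system on the target, and
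- induces a surjection of fundamental groups with finitely generated kernel.

If the target is aspherical, then taking coefficients in its group ring shows that the kernel is acyclic. So every group of type F is the quotient of a virtually special group of type F by a finitely generated *acyclic* normal subgroup. Theorem 3 combines the conclusions of the Kan–Thurston theorem [KT], in Leary's cubical form [Le], with those of the virtually special Rips construction [Ri, HW], except for hyperbolicity.

**Proposition 4.** Every group of type F embeds in an acyclic group of type F with no finite quotients.

Sections 3–5 prove these two results. Section 6 realises prescribed homology by intersections of conjugates of two fixed subgroups of type F. Section 7 deduces Theorem 1.

## 2. Conventions and quoted results

We use the following published results.

**(Q1)** An NPC cube complex is special if and only if it admits a local isometry to a Salvetti complex. For a special complex, one obtains such a map by labelling each edge by its hyperplane and letting crossing hyperplanes commute [HW]. Hence $\mathcal V$ is closed under products, and it contains every compact connected complex with a local isometry to a member of $\mathcal V$. Fundamental groups of members of $\mathcal V$ are linear over $\mathbb Z$ [HW] and biautomatic [NR].

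**(Q2)** Let $Y$ be a compact connected NPC cube complex. If $\pi_1Y$ is hyperbolic, then $Y\in\mathcal V$ [Ag]. The same holds if $\pi_1Y$ is hyperbolic relative to the fundamental groups of locally convex subcomplexes that belong to $\mathcal V$ [Re, Theorem 1.2]. A quotient of a free product by finitely many relators satisfying $C'(1/6)$ over the free product [LS, V.9] is hyperbolic relative to the factors [Os, Introduction, Example II].

**(Q3)** Given finitely many local isometries $Y_i\to E$ between members of $\mathcal V$, there is a finite regular special cover $\widehat E$ in which every elevation $\widehat Y$ of every $Y_i$ is embedded and inter-osculates with no hyperplane [Sh, Corollary 4.8]. The last condition means that an edge at a vertex of $\widehat Y$ lies in $\widehat Y$ whenever its hyperplane crosses $\widehat Y$.

**(Q4)** A finitely generated group with a recursive aspherical presentation embeds in a group with a finite aspherical presentation [Sa]. Here relators are cyclically reduced, are not proper powers, and are distinct up to inversion and cyclic permutation.

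**(Q5)** Let $\Gamma_1,\Gamma_2$ be finitely presented groups mapping onto a group $Q$ of type $F_3$. If one of the kernels is finitely generated, then the fibre product $\Gamma_1\times_Q\Gamma_2$ is finitely presented [BHMS, Theorem B].

**(Q6)** Higman's four-generator group is infinite, acyclic, of type F, and has no finite quotients [H1, DV].

We also use a consequence of the normal form theorem. If $H_i\le G_i$ and $H_1\cap C=H_2\cap C=C'$, then $H_1*_{C'}H_2\to G_1*_CG_2$ takes reduced words to reduced words, and so is injective.

An edge path in a cube complex is *straight* if consecutive edges neither backtrack nor form the corner of a square. Equivalently, it is a local isometry from an interval. In an NPC complex, a straight based loop of positive length has infinite order in $\pi_1$.

### Groups of lifts

Let $\Lambda$ act on a connected finite-dimensional NPC cube complex $Y$. Write $\pi(Y,\Lambda)$ for the group of pairs consisting of an element of $\Lambda$ and a lift of it to the universal cover $\widetilde Y$. This is an extension of $\Lambda$ with kernel $\pi_1Y$, and $Y\times_\Lambda E\Lambda$ is a classifying space for it.

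Call the action an *F-action* if there are finitely many orbits of cubes, and the stabiliser of each cube is of type F and fixes the cube pointwise. In that case $\pi(Y,\Lambda)$ acts in the same way on the contractible complex $\widetilde Y$, so it is of type F [Ge, §7.3].

Suppose $Y_1\subset Y$ is connected, locally convex and invariant under $\Lambda_1\le\Lambda$. Each component $\widetilde Y_1$ of its preimage is convex and is a universal cover of $Y_1$. The lifts of elements of $\Lambda_1$ that preserve $\widetilde Y_1$ form a copy of $\pi(Y_1,\Lambda_1)$ in $\pi(Y,\Lambda)$. A different component gives a conjugate copy.

Let $(Y_2,\Lambda_2)$ be a second such pair, with $Y_1\cap Y_2$ nonempty and connected, and choose $\widetilde Y_1,\widetilde Y_2$ so that they meet. Their intersection is convex, so it is a single component of the preimage of $Y_1\cap Y_2$. Therefore
$$\pi(Y_1,\Lambda_1)\cap\pi(Y_2,\Lambda_2)=\pi(Y_1\cap Y_2,\Lambda_1\cap\Lambda_2).\tag{1}$$

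## 3. A virtually special Kan–Thurston construction

**Lemma 3.1.** There is an acyclic $\mathbb D\in\mathcal V$ with a straight based loop $a$ of length 2. The group $D=\pi_1\mathbb D$ is infinite and hyperbolic, and has a finite aspherical presentation.

*Proof.* Take generators $x_i$ and relators $r_i$, for $i\in\mathbb Z/10^9$, where
$$r_i=b_0b_1b_2\cdot b_3b_4b_5\cdot b_6b_7b_2^{-1}\cdot b_4^{-1}b_6^{-1}b_1^{-1}\cdot b_3^{-1}b_7^{-1}b_5^{-1},\qquad b_s=x_{i+10^s}.$$
Since $r_i$ abelianises to $x_{i+1}$, the presentation complex $\mathbb D$ is acyclic.

The fifteen unordered pairs of cyclically consecutive subscripts $s,t$ are distinct, and the residue of $10^s-10^t$ determines $(s,t)$. So each unordered pair of generators occurs at most once among all junctions of all relators. Hence the presentation is $C'(1/6)$ and $D$ is hyperbolic.

Divide each edge in two. Regard each 2-cell as a pentagon whose sides are the five displayed blocks, and tile it by five $3\times3$ grids meeting at its centre. In the link of the original vertex, each pentagon corner contributes an edge, and every other junction contributes a path of length two. A cycle of length less than four would therefore have to consist of three corners.

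The subscript pairs at the corners are $23,56,24,13,05$, and these form a forest. So no signed sum of three of the corresponding differences $10^s-10^t$ vanishes modulo $10^9$, and there is no such cycle. The other links are cycles of length four or five, or two points joined by paths of length two.

Thus $\mathbb D$ is NPC, and each generator is a straight loop. By (Q2), $\mathbb D\in\mathcal V$. ∎

**Lemma 3.2.** Let $E,B\in\mathcal V$, let $b$ be a vertex of $B$, and let $f:Y\to E$ be a local isometry with $Y$ compact and connected. Form $E^+=E\cup_f(Y\times B)$ by identifying $(y,b)$ with $f(y)$. Then $E^+\in\mathcal V$.

*Proof.* The link of a vertex $x\in E$ is obtained from $\operatorname{Lk}_E(x)$ by attaching, for each $y\in f^{-1}(x)$, the join $\operatorname{Lk}_Y(y)*\operatorname{Lk}_B(b)$ along the full subcomplex $\operatorname{Lk}_Y(y)$. This is flag, so $E^+$ is NPC.

Take $\widehat E$ from (Q3) and a finite special cover $\widehat B$ of $B$. Pull back $\widehat E\times\widehat B$ along the natural map $E^+\to E\times B$. The resulting finite cover consists of one copy of $\widehat E$ for each lift of $b$, and one product $\widehat Y\times\widehat B$ for each elevation $\widehat Y$.

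Label each edge in an $\widehat E$- or $\widehat Y$-direction by its hyperplane in $\widehat E$. Label each remaining edge by the pair $(\widehat Y,k)$, where $k$ is its hyperplane in $\widehat B$. Let the following labels commute:

- two crossing hyperplanes of $\widehat E$;
- $(\widehat Y,k)$ and $(\widehat Y,k')$, when $k$ and $k'$ cross;
- $h$ and $(\widehat Y,k)$, when $h$ crosses $\widehat Y$.

This defines a map to a Salvetti complex. The oriented edges at a vertex have distinct oriented labels, because $\widehat E$ and $\widehat B$ are special and the elevations are embedded. Two such edges with commuting labels span a square. In the first two cases this follows from specialness and the local convexity of $\widehat Y$, and in the third from (Q3). So the map is a local isometry, and the cover is special. ∎

**Corollary 3.3.** If $Y$ is a connected locally convex subcomplex of $E\in\mathcal V$, then the double $E\cup(Y\times[0,2])\cup E$ belongs to $\mathcal V$.

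*Proof.* Map it to $E\cup(Y\times\mathbb D)$ by the identity on each copy of $E$ and by $\mathrm{id}\times a$ on the cylinder. The description of links above shows that this is a local isometry. ∎

The next induction is a cubical form of the arguments of Baumslag–Dyer–Heller [BDH] and Maunder [Ma]; compare [Le].

**Proposition 3.4.** For each finite connected simplicial complex $Z$ there is $T(Z)\in\mathcal V$, with locally convex subcomplexes $T(Z')$ for all subcomplexes $Z'\subset Z$, such that:

1. $T$ preserves unions and intersections.
2. $T(Z^{(1)})$ is the graph $Z^{(1)}$ with each edge divided in two.
3. If $\dim\sigma\ge2$, then $T(\sigma)$ is the mapping cylinder of a local isometry from $T(\partial\sigma)$ to an acyclic member of $\mathcal V$.

*Proof.* We add simplices in order of dimension, maintaining a local isometry $f$ from the complex built so far to an acyclic $E\in\mathcal V$.

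For the 1-skeleton, let $E$ be a wedge of copies of $\mathbb D$, one for each edge, and send each edge around the loop $a$ in its own copy. This wedge belongs to $\mathcal V$ by Lemma 3.2.

To add $\sigma$, put $Y=T(\partial\sigma)$ and attach the mapping cylinder $(Y\times[0,2])\cup_fE$ along $Y\times\{0\}$. At the two ends of the cylinder, this cones off full subcomplexes of links. So the result is NPC, the old subcomplexes $T(Z')$ remain locally convex, and $T(Z')\cup T(\sigma)$ is locally convex whenever $\partial\sigma\subset Z'$.

Replace the target by $E^+=E\cup_f(Y\times\mathbb D)$. It belongs to $\mathcal V$ by Lemma 3.2, and it is acyclic because $H_*(Y\times\mathbb D,Y\times\mathrm{pt})=0$. Extend $f$ by $\mathrm{id}\times a$ on the cylinder and by the identity on the new copy of $E$. As in Corollary 3.3, each link embeds as a full subcomplex, so the extension is a local isometry.

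At the end, (Q1) gives $T(Z)\in\mathcal V$. ∎

Choose a map $t:T(Z)\to Z$ that is the identity on $Z^{(1)}$ and sends $T(\sigma)$ into $\sigma$. Every $T(\sigma)$ is acyclic, so Mayer–Vietoris shows that $t$ is a homology isomorphism for every local system on $Z$. By van Kampen's theorem, $\pi_1T(Z)$ is generated by $\pi_1Z^{(1)}$ and the groups $\pi_1T(\sigma)$, based using paths in $Z^{(1)}$. Killing the latter groups gives $\pi_1Z$. The same statements hold for connected subcomplexes.

**The coloured version.** Fix a finite set $\mathcal C$ of colours. A simplicial complex is *coloured* if its vertices are labelled by $\mathcal C$ so that adjacent vertices have different labels.

Apply Proposition 3.4 once to the simplex $\Delta$ with vertex set $\mathcal C$. For any coloured complex $X$, possibly infinite, define $T(X)$ by replacing each simplex with the piece of $T(\Delta)$ that has the same colours. The link argument above, applied to finite subcomplexes, shows that $T(X)$ is NPC and that $T(X')$ is locally convex for every $X'\subset X$. This construction is functorial for colour-preserving maps, preserves unions and intersections, and satisfies $H_*T(X)\cong H_*X$ naturally. We use it in Sections 5 and 6.

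## 4. Proof of Theorem 3

We normalise a finitely generated subgroup by Rips-type relations. Each relation comes with a new generator that cancels it homologically. The use of words with no repeated two-letter subword goes back to Wise [Wi].

### The pieces

Fix a vertex $z\in Z'$. Choose a finite set $\mathcal Y$ of nontrivial reduced edge loops at $z$ that generates $\pi_1Z^{(1)}$ and has a subset $\mathcal Y'$ generating $\pi_1(Z')^{(1)}$. For each simplex $\sigma$ of dimension at least two, choose an embedded edge path $p_\sigma$ from $z$ that meets $\sigma$ only at its endpoint. Choose it in $Z'$ if $\sigma\subset Z'$.

Let $m$ be a large even integer, and let $I=I'\sqcup I''$ with $|I'|=|I''|=2m$. In each of $I'$ and $I''$, call half the elements even and half odd. An *index* $\alpha$ is either a simplex $\sigma$ as above or an element $j\in I$. Put $T_\sigma=T(\sigma)$, based at the end of $p_\sigma$. Let $T_j$ be a copy of $\mathbb D$, with straight loop $a_j$.

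Let $R$ be a rose with petals $\hat y$, for $y\in\mathcal Y$. For each index $\alpha$, let $R_\alpha$ be a rose with petals $f_{\alpha,y,\varepsilon}$, for $y\in\mathcal Y$ and $\varepsilon=\pm1$. The petal lengths will be chosen below. The *vertex spaces* are
$$R,\qquad X_j=T_j\times R_j\quad(j\in I),\qquad X_0=T(Z)\cup\bigcup_\sigma(T_\sigma\times R_\sigma).$$
In $X_0$, each product is attached along $T_\sigma\times\mathrm{pt}$. By Lemma 3.2, all vertex spaces belong to $\mathcal V$.

Join a new vertex $o$ to the base point of each vertex space by an edge, called a *spoke*. Using the spokes and the paths $p_\sigma$, regard $y,\hat y,a_j,f_{\alpha,y,\varepsilon}$ as loops at $o$. These loops are all straight. For $f_{\sigma,y,\varepsilon}$, this holds because $p_\sigma$ has no edge in $T_\sigma$. Each $a_j$ now has length four.

### The relations

For all $y,\alpha,\varepsilon$ we impose relations
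$$\hat y=w\,y,\qquad f_{\alpha,y,\varepsilon}=w\,\hat y^{\,\varepsilon}.\tag{2}$$
Each has the form $u=wv$, and each has its own positive word $w=w_1\cdots w_n$ in the letters $a_j$. Call a relation *primed* if $y\in\mathcal Y'$ and its index $\alpha$, if present, lies in $Z'$ or $I'$.

First choose a large $n\ge40$ for the relations of the first kind, and then a large $n\ge 40$ for those of the second kind. Subdivide the petal traversed by $u$ so that the path lengths satisfy
$$|u|+|v|=4(n-6).\tag{3}$$
These two values of $n$ do not depend on $m$. Now choose the words so that:

- **(a)** Primed relations use letters from $I'$, and the others use letters from $I''$.
- **(b)** Consecutive letters have opposite parity, and no unordered pair of consecutive letters occurs twice in the whole collection.
- **(c)** If $\alpha=j\in I$, then $w_1=a_{j'}$ for some $j'\ne j$ of the same parity as $j$.

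This is possible for large $m$. There are $O(m)$ relations, while the complete bipartite graphs on $I'$ and $I''$ have Euler circuits of length $m^2$. Take disjoint segments of these circuits. Discarding at most three initial letters of a segment achieves (c).

For each relation, attach a rectangle tiled by unit squares whose successive sides are
$$w_n\,v\,u^{-1}w_1,\qquad w_2,\qquad w_3\cdots w_{n-2},\qquad w_{n-1}.$$
Opposite sides have equal length by (3). Call the resulting cube complex $Y$.

### Curvature and specialness

A non-corner vertex on the boundary of a rectangle contributes one new vertex to a link, joined to two distinct old vertices. Away from $o$, those two vertices are non-adjacent, because the loops are straight. So these links remain flag.

At $o$, the rectangle corners contribute edges between spokes. By (b), these edges form a simple bipartite graph. By (b) and (c), no pair of spokes occurs both at a corner and at a non-corner junction. So the link of $o$ has girth at least four, and $Y$ is NPC. The vertex spaces are locally convex, since all rectangle corners lie at $o$.

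Over the free product of the vertex groups, each relator $wvu^{-1}$ is cyclically reduced of length $n+2\ge42$. The interior syllables of a piece are whole syllables of both relators involved. By (b), they cannot include two consecutive letters of a word $w$. So a piece has at most four interior syllables, and has length at most six. Thus $C'(1/6)$ holds, and $Y\in\mathcal V$ by (Q2).

Let $Y'$ be the subcomplex built in the same way from $T(Z')$, the $T_j$ with $j\in I'$, the petals belonging to primed relations, and the primed rectangles. Its vertex spaces are locally convex in those of $Y$. Each corner of a square in an unprimed rectangle involves either an interior edge of that rectangle or a spoke indexed by $I''$, and neither lies in $Y'$. Hence $Y'$ is locally convex.

### The map and its kernel

Extend $t$ by sending the spokes and the $T_j$ to $z$, and by mapping the petals so that, up to based homotopy,
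$$\hat y\mapsto y,\qquad f_{\alpha,y,\varepsilon}\mapsto y^\varepsilon.$$
The map is null-homotopic on each $T_\alpha$, so it extends over the product of $T_\alpha$ with each petal. By (2), it extends over the rectangles. Making these choices first on $Y'$, with values in $Z'$, gives a map of pairs. The arguments that follow apply equally to $Y'\to Z'$.

Let $N\le\pi_1Y$ be the finitely generated subgroup generated by the groups $D_\alpha=\pi_1T_\alpha$. It contains all the words $w$. Since $f_{\alpha,y,\varepsilon}$ centralises $D_\alpha$, relation (2) gives
$$\hat y^{\,\varepsilon}D_\alpha\hat y^{-\varepsilon}=w^{-1}D_\alpha w\subset N.$$
By (2) again, $N$ and the elements $\hat y$ generate $\pi_1Y$. So $N$ is normal.

The group $\pi_1T(Z)$ maps onto $\pi_1Y/N$, and every $D_\sigma$ dies under this map. We obtain surjections $\pi_1Z\to\pi_1Y/N\to\pi_1Z$ whose composite is the identity. Hence $N$ is the kernel of $\pi_1Y\to\pi_1Z$.

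### Homology

Fix a local system on $Z$. Let $Y_0$ be the union of $T(Z)$, the spokes and the $T_j$. Since the $T_j$ are acyclic and map to a point, $T(Z)\to Y_0$ is a homology isomorphism.

Form $Y_1$ by adding all roses and rectangles to $Y_0$. Collapse each rectangle of the second kind from its free petal $f_{\alpha,y,\varepsilon}$, and then each rectangle of the first kind from its petal $\hat y$. This deformation retracts $Y_1$ onto $Y_0$.

Finally,
$$H_*(Y,Y_1)=\bigoplus_\alpha H_*(T_\alpha\times R_\alpha,\ T_\alpha\vee R_\alpha)=0,$$
because $T_\alpha$ is acyclic and the local system on the product is pulled back from $R_\alpha$. So $T(Z)\to Y$ is a homology isomorphism, and hence so is $Y\to Z$. ∎

## 5. Proof of Proposition 4

Let $Z$ be a finite simplicial classifying space for $\Lambda$. After barycentric subdivision, it is coloured by dimension. Use one more colour for the apexes of the cones $CZ$ and $C\widetilde Z$.

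The action of $\Lambda$ on $T(C\widetilde Z)$ is an F-action. So $W=\pi(T(C\widetilde Z),\Lambda)$ is of type F, and it contains $\Lambda$ as the stabiliser of a lift of the apex. It also contains
$$M=\pi(T(\widetilde Z),\Lambda)=\pi_1T(Z).$$
Both $M$ and $W$ map onto $\Lambda$ with acyclic kernel, so $M\to W$ is a homology isomorphism. The group $M$ also embeds in the acyclic group $\pi_1T(CZ)$. By Mayer–Vietoris, $\Lambda_1=W*_M\pi_1T(CZ)$ is an acyclic group of type F containing $\Lambda$.

To remove finite quotients we adapt the mitosis trick of [BDH]. Adjoin to $\Lambda_1\times\Lambda_1$ two stable letters, with relations
$$s_1(g,g)s_1^{-1}=(g,1),\qquad s_2(g,g)s_2^{-1}=(1,g)\qquad(g\in\Lambda_1).$$
The only reduced homology of the resulting group is $H_1\cong\mathbb Z^2$, with basis $s_1,s_2$. Amalgamate a copy of Higman's group along each $\langle s_i\rangle$. The result is acyclic and of type F. Any finite quotient kills both Higman groups, hence $s_1$ and $s_2$, and hence $\Lambda_1\times\Lambda_1$. ∎

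## 6. Intersections of subgroups of type F

The aim of this section is the following statement. Part (i) is in the spirit of Higman's benign subgroups [H2], with type F in place of finite presentability.

**Proposition 6.1.** For each $d\ge2$ there are groups $K_1,K_2\le K$ and $K'$, all of type F, with the following property. Let $A_1,\dots,A_d$ be recursively presented abelian groups with $A_1$ finitely generated, and put $A_n=0$ for $n>d$.

(i) For some $k\in K$, the group $S=K_1\cap kK_2k^{-1}$ is finitely generated and satisfies $H_nS\cong A_n$ for all $n\ge1$.

(ii) If $A_1=0$, then $K'$ has a finitely generated subgroup with this homology and with no finite quotients.

### A restriction lemma

Let $\Lambda$ be a group of type F with an F-action on a connected NPC cube complex $Y$. Let $V_1,\dots,V_r$ be disjoint transitive $\Lambda$-sets, with base points $v_s\in V_s$. Suppose that each cube $c$ is equivariantly assigned a *support* $\operatorname{supp}c\subset\bigsqcup V_s$, subject to two conditions.

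- **(S1)** A support contains at most one point of each $V_s$. For each $s$, some vertex has support disjoint from $V_s$.
- **(S2)** For every $W\subset\bigsqcup V_s$, the cubes with support in $W$ form a locally convex subcomplex $Y_W$.

By (S2), the support of a cube contains those of its faces. In positive dimension, it equals the union of the supports of the edges at any one corner.

**Lemma 6.2.** Let $\Lambda_0\le\Lambda$. Suppose that $\Lambda_0$, the stabilisers $\Lambda_{v_s}$, and the groups $\Lambda_0\cap\Lambda_{v_s}$ are of type F. Then there are groups $K_1,K_2\le K$, all of type F, with the following property. If $g_1,\dots,g_r\in\Lambda$ centralise $\Lambda_0$, and $Y_W$ is nonempty and connected for $W=\bigsqcup g_s\Lambda_0v_s$, then
$$\pi(Y_W,\Lambda_0)\cong K_1\cap kK_2k^{-1}\quad\text{for some }k\in K.$$

*Proof.* Let $\Lambda^*=\Lambda*_{\Lambda_0}\Lambda$, with inclusions $\iota_1,\iota_2$. The subgroup $M_s=\langle\iota_1\Lambda_{v_s},\iota_2\Lambda_{v_s}\rangle$ is the double of $\Lambda_{v_s}$ along $\Lambda_0\cap\Lambda_{v_s}$. So $\Lambda^*$ and $M_s$ are of type F.

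Put $U_s=\Lambda^*/M_s$, and define $\iota_j:V_s\to U_s$ by $\lambda v_s\mapsto\iota_j(\lambda)M_s$. We claim that
$$\iota_1(v)=\iota_2(v)\iff v\in\Lambda_0v_s.\tag{4}$$
The implication from right to left is clear. Conversely, suppose $\lambda\notin\Lambda_0$ and $\iota_1(\lambda)^{-1}\iota_2(\lambda)\in M_s$. This element has reduced length two, so it equals $\iota_1(\mu)^{-1}\iota_2(\mu')$ for some $\mu,\mu'\in\Lambda_{v_s}$. Hence $\lambda\in\Lambda_0\mu$, which proves (4).

Define a cube complex $Y^*$ as follows. Its cubes are the pairs $(c,\xi)$, where $c$ is a cube of $Y$ and $\xi$ chooses an element $\xi_s\in U_s$ for each $s$ such that $V_s$ meets $\operatorname{supp}c$. Faces are obtained by restricting $\xi$.

At any corner of a cube, $\xi$ is determined by its restrictions to the edges, so the links are simplicial. Suppose some edges at a vertex pairwise span squares. Their images in $Y$ span a cube, and their choices $\xi$ agree pairwise, so they span a cube of $Y^*$. Thus $Y^*$ is NPC.

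The group $\Pi=\Lambda\times(\Lambda^*)^r$ acts by
$$(\lambda,(\mu_s))\cdot(c,\xi)=(\lambda c,(\mu_s\xi_s)).$$
There are finitely many orbits of cubes. Each stabiliser is a product of $\Lambda_c$ with copies of $\Lambda^*$ and conjugates of the $M_s$. So this is an F-action.

For $g=(g_s)$ and $j=1,2$, define an embedding $\varphi_j^g:Y\to Y^*$ by
$$\varphi_j^g(c)=(c,\xi),\qquad \xi_s=\iota_j(g_s^{-1}v)\ \text{ for }v\in V_s\cap\operatorname{supp}c.$$
Its image is locally convex, again because $\xi$ is determined on edges. It is equivariant for the embedding
$$\psi_j^g:\Lambda\to\Pi,\qquad\lambda\mapsto\bigl(\lambda,(\iota_j(g_s^{-1}\lambda g_s))_s\bigr).$$
The pair $(\varphi_j^gY,\psi_j^g\Lambda)$ is the translate of $(\varphi_j^1Y,\psi_j^1\Lambda)$ by the element $(1,(\iota_j(g_s^{-1}))_s)$ of $\Pi$.

The complex $Y^*$ is connected. Indeed, the $(\Lambda^*)^r$-translates of $\varphi_1^1Y$ cover it, and by (S1) each factor $\Lambda^*$ fixes a vertex of $\varphi_1^1Y$.

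Put $K=\pi(Y^*,\Pi)$ and $K_j=\pi(\varphi_j^1Y,\psi_j^1\Lambda)$. These groups are of type F, and $\pi(\varphi_j^gY,\psi_j^g\Lambda)$ is conjugate to $K_j$. By (4), the images of $\varphi_1^g$ and $\varphi_2^g$ meet in a copy of $Y_W$. The images of $\psi_1^g$ and $\psi_2^g$ meet in the corresponding copy of $\Lambda_0$. Now apply (1). ∎

### A universal coloured complex

We abbreviate "recursively enumerable" to r.e. The group $D$ of Lemma 3.1 has solvable word problem. Fix a standard enumeration $\mathcal R_1,\mathcal R_2,\dots$ of the r.e. subsets of $D\times D$.

**Lemma 6.3.** There is a group $B_0$ of type F containing $D$, an element $h$, and free subgroups $L,L'$ of rank two, such that $D,L,L'$ intersect pairwise trivially and
$$\delta^{-1}h^e\delta'\in LL'\iff(\delta,\delta')\in \mathcal R_e\qquad(\delta,\delta'\in D,\ e\ge1).$$

*Proof.* Effectively enumerate, without repetition, the elements $\delta^{-1}h^e\delta'$ of $D*\langle h\rangle$ with $(\delta,\delta')\in\mathcal R_e$. Call them $g_1,g_2,\dots$. They are nontrivial, and each determines its triple $(\delta,e,\delta')$.

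Let $L=F(x,y)$ and $L'=F(x',y')$. Put $u_k=x^kyx^{-k}$, and define $u_k'\in L'$ in the same way. In the free product $(D*\langle h\rangle)*L$, consider a reduced word of length $p\ge1$ in the elements $u_k^{-1}g_k$. At each junction at most two syllables combine. Their product is nontrivial, because the $g_k$ are distinct and so are the $u_k$. So the word has free-product length at least $p+1$.

Consequently the elements $u_k^{-1}g_k$ freely generate a subgroup $V$ that meets both free factors trivially. Its only elements of length two are these generators and their inverses. Form the amalgam
$$\bigl((D*\langle h\rangle)*L\bigr)*_VL',\qquad u_k^{-1}g_k=u'_k.$$
In it, $D,L,L'$ intersect pairwise trivially. A nontrivial $g\in D*\langle h\rangle$ lies in $LL'$ if and only if $l^{-1}g\in V$ for some $l\in L$. By the length bound, this happens if and only if $g$ is one of the $g_k$.

The amalgam is finitely generated, and is presented by the relators of $D$ together with the words $g_k^{-1}u_ku_k'$. This set of relators is recursive, since $k$ can be read from $u_k$. The presentation complex is homotopy equivalent to the graph of aspherical spaces for the amalgam, so it is aspherical. By (Q4), the amalgam embeds in a group $B_0$ of type F. ∎

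Let $\mathcal C$ be an ordered finite set of at least two colours. Let $B$ be a product of copies of $B_0$, one for each two-element subset of $\mathcal C$, and embed $D$ diagonally in $B$. For $i\in\mathcal C$ put
$$V_i=\prod_{j>i}B_0/L\ \times\ \prod_{j<i}B_0/L'.$$
The factor $\{i,j\}$ of $B$ acts on coordinate $j$ of $V_i$. Let $o_i\in V_i$ be the point given by the trivial cosets. Then $D$ acts freely on $Do_i$.

Let $J$ be the join of the sets $V_i$. Let $X\subset J$ be the flag complex in which $v\in V_i$ and $v'\in V_j$ are adjacent when the cosets $v_j$ and $v'_i$ intersect. Since $L\cap L'=1$, the group $B_0$ acts simply transitively on intersecting pairs of cosets. So $B$ is transitive on the simplices of $X$ with any given set of colours. Their stabilisers are products of copies of $L$, $L'$ and $B_0$, and hence are of type F.

**Lemma 6.4.** Every coloured flag complex with vertex set $\mathcal C\times D$, coloured by the first coordinate and with r.e. edge set, is isomorphic as a coloured complex to the full subcomplex of $X$ on $\bigsqcup h_iDo_i$, for suitable $h_i\in B$.

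*Proof.* For $i<j$, let $\mathcal R_{e(i,j)}$ be the set of edges between colours $i$ and $j$. Give $h_j$ the coordinate $h^{e(i,j)}$ in each factor $\{i,j\}$ with $i<j$, and the coordinate 1 elsewhere. Then $h_i\delta o_i$ and $h_j\delta'o_j$ are adjacent exactly when $\delta L$ meets $h^{e(i,j)}\delta'L'$. Apply Lemma 6.3. ∎

### Complexes with prescribed relative homology

From now on take
$$\mathcal C=\{1,\dots,3(d+2)\}\times\{\text{subsets of }\{1,2,3\}\}.$$
For any coloured complex $\Xi$ and $j\in\{1,2,3\}$, let $\Xi_j$ be the full subcomplex on the vertices whose colour has $j$ in its second coordinate.

**Lemma 6.5.** For $(A_n)$ as in Proposition 6.1, there is a connected complex $\Xi$ satisfying the hypotheses of Lemma 6.4 such that:

1. $\Xi_1$ and $\Xi_2$ are contractible, and $\Xi_1\cap\Xi_2$ and $\Xi_3$ are nonempty and connected.
2. $\Xi$ is obtained from $\Xi_1\cup\Xi_2$ by attaching pendant edges and wedging on a finite complex $F$. If $A_1=0$, then $F$ is a point.
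3. $H_n(\Xi,\Xi_3)\cong A_n$ for all $n\ge1$.

*Proof.* For $2\le n\le d$, write $A_n$ as the cokernel of a computable endomorphism $\partial_n$ of $\bigoplus_{\mathbb N}\mathbb Z$. Build an effectively triangulated complex $M_n$ by attaching $n$-cells to a wedge of $(n-1)$-spheres according to $\partial_n$. Its suspension $\Sigma M_n$ is $(n-1)$-connected and $(n+1)$-dimensional, with
$$H_n(\Sigma M_n)=A_n,\qquad H_{n+1}(\Sigma M_n)=\ker\partial_n.$$

We can enumerate a basis of $\ker\partial_n$, because $\ker\partial_n\cap\mathbb Z^k$ is a direct summand of $\ker\partial_n\cap\mathbb Z^{k+1}$ for every $k$. Since $n\ge2$, the Hurewicz map $\pi_{n+1}\Sigma M_n\to H_{n+1}\Sigma M_n$ is onto. So each basis cycle is the image of the fundamental cycle under a based simplicial map from a subdivided sphere. Exhaustive search finds such a map.

Put $M=\bigvee M_n$. We have obtained a computable simplicial map $\phi:\Theta\to\Sigma M$ from an r.e. wedge of spheres, sending the base vertex into $M$. It is injective on reduced homology, with cokernel $A_n$ in each degree $n\ge2$.

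Form the mapping cylinder of the face posets. Its elements are the simplices of $\Theta$ and of $\Sigma M$, ordered by inclusion and by the additional relations $\tau<\sigma$ for $\sigma\in\Theta$ and $\tau\subset\phi(\sigma)$. The retraction $\rho$ onto the face poset of $\Sigma M$ given by $\phi$ preserves order and satisfies $\rho\le\mathrm{id}$. So for each subcomplex $N\subset\Sigma M$, the order complex of $\rho^{-1}(N)$ is homotopy equivalent to $N$.

Start with $\Xi$ equal to the whole order complex, which is flag. Let $\Xi_1,\Xi_2$ correspond to the preimages of the two cones of $\Sigma M$, and let $\Xi_3$ be the barycentric subdivision of $\Theta$. The base vertex of $\Theta$ lies in all three. At this vertex, wedge on a barycentrically subdivided finite connected complex $F$ of dimension at most two, with $H_1F=A_1$ and $H_2F=0$.

Colour each vertex by its origin ($\Sigma M$, $\Theta$ or $F$), the dimension of the simplex it represents, and the set of $j$ for which it lies in $\Xi_j$. This is a colouring by $\mathcal C$, and conditions 1–3 hold.

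Finally, attach one pendant edge at the base vertex, lying in all three $\Xi_j$. For each colour, attach infinitely many pendant vertices of that colour to an endpoint of this edge that has a different colour. Conditions 1–3 are preserved. Each colour class is now an infinite r.e. set, so it can be computably identified with $D$. ∎

### Proof of Proposition 6.1

Let $\Lambda=B^{\mathcal C}\times B$. It acts on $J$ through $B^{\mathcal C}$, with the $i$-th factor acting on $V_i$. It acts on $X$ through the last factor. It also acts on the sets $\Omega_i=B$, and hence on $\Omega=\prod_i\Omega_i=B^{\mathcal C}$, by
$$(\lambda,\beta)\cdot\omega_i=\lambda_i\omega_i\beta^{-1}.$$

Build a cube complex $Y$ from $\Omega\times T(X)$ and three copies of $T(J)$. For $j=1,2,3$, attach the cylinders $\Omega\times T(X_j)\times[0,1]$. At one end use the inclusion in $\Omega\times T(X)$. At the other end use the map $(\omega,x)\mapsto\omega x$ to the $j$-th copy of $T(J)$. These maps are $\Lambda$-equivariant.

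Each cylinder is attached by locally convex embeddings, so $Y$ is NPC. It is connected, because each vertex of $X$ lies in a simplex with all colours. The action is an F-action. On $T(J)$ this is clear. Elsewhere it holds because $\Lambda$ is transitive on $\Omega$, with stabiliser a copy of $B$ acting on $X$ in the given way.

Define supports in $\bigsqcup V_i\sqcup\bigsqcup\Omega_i$ as follows. For a cube $c$ of $T(J)$, let $\operatorname{supp}c$ be the vertex set of the smallest simplex $\sigma$ with $c\subset T(\sigma)$. For a cube $c$ of $T(X)$, give $\{\omega\}\times c$, and each cylinder cube over it, the support
$$\operatorname{supp}(\omega c)\cup\{\omega_i:i\in\mathcal C\}.$$

Condition (S1) is clear. For (S2), let $J_W$ be the full subcomplex of $J$ on the vertices in $W$. Then $Y_W$ consists of three copies of $T(J_W)$ and, for each $\omega$ with all coordinates in $W$, a copy of $T(X\cap\omega^{-1}J_W)$ with the cylinders over it. These pieces are locally convex. The cross-section of each such cylinder is the full preimage of the piece at either end. Hence $Y_W$ is locally convex.

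Take $\Lambda_0=D^{\mathcal C}\times1$, with base points $o_i\in V_i$ and $1\in\Omega_i$. The stabiliser of $o_i$ in $\Lambda$ is a product of groups of type F, and that of $1\in\Omega_i$ is isomorphic to $B^{\mathcal C}$. Each meets $\Lambda_0$ in $D^{\mathcal C\setminus\{i\}}$. Lemma 6.2 now supplies $K,K_1,K_2$. They depend only on $d$.

**Proof of (i).** Given $(A_n)$, take $\Xi$ from Lemma 6.5 and the elements $h_i$ from Lemma 6.4. In Lemma 6.2, use the element 1 for $V_i$ and the element $(1,h_i)$ for $\Omega_i$. These centralise $\Lambda_0$, and
$$W\cap V_i=Do_i,\qquad W\cap\Omega_i=Dh_i^{-1}.$$

Here $J_W$ is the join $J_0$ of the sets $Do_i$, which does not depend on $(A_n)$. The group $\Lambda_0$ acts simply transitively on the relevant elements $\omega$, and each $X\cap\omega^{-1}J_0$ is the chosen copy of $\Xi$.

So $Y_W$ is connected, and $S=\pi(Y_W,\Lambda_0)$ is the fundamental group of a star of groups. The centre is $\pi_1T(\Xi)$, the three edge groups are $\pi_1T(\Xi_j)$, and the three leaves are copies of
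$$C=\pi(T(J_0),D^{\mathcal C}).$$

The group $D^{\mathcal C}$ acts on $T(J_0)$ with quotient the acyclic complex $T(\Delta)$. Its cube stabilisers are powers of $D$, so they are acyclic and of type F. Thus $C$ is of type F, and it is acyclic by the equivariant homology spectral sequence.

The first two edge groups are also acyclic. Mayer–Vietoris therefore gives
$$H_nS\cong H_n(\Xi,\Xi_3)\cong A_n\qquad(n\ge1).$$
By Lemma 6.5 and van Kampen's theorem, the centre is generated by the first two edge groups and $\pi_1T(F)$. So $S$ is generated by the three leaves and $\pi_1T(F)$, and is finitely generated. Lemma 6.2 completes the proof of (i).

**Proof of (ii).** By Proposition 4, embed $C$ in an acyclic group $C^+$ of type F with no finite quotients. The three copies of $T(J_0)$ determine three copies of $C$ in $\pi(Y,\Lambda)$. Form $K'$ by amalgamating a copy of $C^+$ along each of them. This group is of type F and depends only on $d$.

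The leaves of $S\le\pi(Y,\Lambda)$ are conjugate in $\pi(Y,\Lambda)$ to these three subgroups. By normal forms, $K'$ contains the group $S^+$ obtained by amalgamating a copy of $C^+$ to $S$ along each leaf. Mayer–Vietoris gives $H_*S^+\cong H_*S$. If $A_1=0$, then $F$ is a point, so $S^+$ is generated by three copies of $C^+$. It is therefore finitely generated and has no finite quotients. ∎

## 7. Proofs of Theorem 1 and Corollary 2

The next lemma is a standard form of the Platonov–Tavgen criterion [PT, BG].

**Lemma 7.1.** Let $N$ be a normal subgroup of $G$ such that $G/N$ has no finite quotients.

1. Two homomorphisms from $G$ to a finite group that agree on $N$ are equal.
2. Suppose also that $N$ is finitely generated and $G/N$ is acyclic. If $N\le P\le G$ and $P/N$ has no finite quotients, then every homomorphism from $P$ to a finite group extends uniquely to $G$.

*Proof.* The groups $G$ and $N$ have the same image in every finite quotient of $G$. Applying this to the product of two homomorphisms proves 1.

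For 2, let $\phi$ be a homomorphism from $P$ to a finite group. Choose a characteristic finite-index subgroup $N_0\le N$ that it kills. The centraliser of $N/N_0$ in $G/N_0$ has finite index, so it maps onto $G/N$. It is a central extension of an acyclic group, and therefore splits. Thus $G/N_0\cong(N/N_0)\times(G/N)$, and $\phi|_N$ extends to $G$. By part 1, applied to $P$ and to $G$, this extension agrees with $\phi$ on $P$ and is unique. ∎

*Proof of Theorem 1.* Fix $d$, and take $K,K_1,K_2,K'$ from Proposition 6.1. We construct two acyclic groups $G'$ and $G''$, each the fundamental group of a member of $\mathcal V$ and each depending only on $d$.

**Case 1: $A_2$ is not finitely generated.** Use Proposition 4 to embed $K'$ in an acyclic group $Q'$ of type F with no finite quotients. Theorem 3 gives an acyclic group $G'$ and a surjection $G'\to Q'$ whose kernel is finitely generated and acyclic.

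Let $S^+\le K'$ be given by Proposition 6.1(ii), and let $P'$ be its preimage in $G'$. Then $P'$ is finitely generated, and $H_*P'\cong H_*S^+$ because the kernel is acyclic. It is a Grothendieck subgroup by Lemma 7.1. It is proper because $H_2P'\neq0$.

**Case 2: $A_2$ is finitely generated.** Use Proposition 4 three times to obtain embeddings
$$K_1\le Q_1,\qquad K_2\le Q_2,\qquad Q_1*_{K_1}K*_{K_2}Q_2\le Q,$$
where $Q_1,Q_2,Q$ are nontrivial acyclic groups of type F with no finite quotients. For $k\in K$, the action of the amalgam on its Bass–Serre tree shows that
$$Q_1\cap kQ_2k^{-1}=K_1\cap kK_2k^{-1}.\tag{5}$$

For $j=1,2$, realise $Q_j\le Q$ by a pair of finite aspherical simplicial complexes, and apply Theorem 3. We obtain complexes $Y_j'\subset Y_j$, with fundamental groups $\Gamma_j'\le\Gamma_j$, and surjections $p_j:\Gamma_j\to Q$ with $p_j(\Gamma_j')=Q_j$. The kernels $N_j$ of $p_j$ and $N_j'$ of $p_j|_{\Gamma_j'}$ are finitely generated and acyclic. Put
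$$\Gamma=\Gamma_1\times\Gamma_2,\qquad\Gamma'=\Gamma_1'\times\Gamma_2',\qquad G''=\Gamma*_{\Gamma'}\Gamma.$$
Since $\Gamma$ and $\Gamma'$ are acyclic, so is $G''$. By Corollary 3.3, it is the fundamental group of a member of $\mathcal V$.

Given $A_2,\dots,A_d$, apply Proposition 6.1(i) to the sequence shifted down by one degree. We obtain $k\in K$ for which the group $S$ in (5) is finitely generated and $H_nS\cong A_{n+1}$ for all $n\ge1$, where $A_n=0$ for $n>d$. Define
$$P_0=\{(x_1,x_2)\in\Gamma:\ p_1(x_1)=k\,p_2(x_2)\,k^{-1}\},\qquad H=P_0\cap\Gamma'.$$
There are exact sequences
$$1\to N_1\times N_2\to P_0\to Q\to1,\qquad 1\to N_1'\times N_2'\to H\to S\to1.$$
So $P_0$ is acyclic, and $H$ is finitely generated with $H_*H\cong H_*S$. The group $P_0$ is finitely presented by (Q5). It is a proper subgroup of $\Gamma$, and a Grothendieck subgroup by Lemma 7.1.

By normal forms, $P''=P_0*_HP_0$ is a proper subgroup of $G''$. It is finitely presented, because $H$ is finitely generated. Mayer–Vietoris gives $H_1P''=0$ and
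$$H_nP''\cong H_{n-1}H\cong A_n\qquad(n\ge2).$$

Let $\phi$ be a homomorphism from $P''$ to a finite group. Its restriction to each copy of $P_0$ extends uniquely to the corresponding copy of $\Gamma$. The two extensions agree on $H$, and hence on $N_1'\times N_2'$. The quotient $\Gamma'/(N_1'\times N_2')\cong Q_1\times Q_2$ has no finite quotients, so they agree on $\Gamma'$ by Lemma 7.1(1). Thus $\phi$ extends uniquely to $G''$.

**Conclusion.** Put $G_d=G'\times G''$. Take $P=P'\times G''$ in Case 1 and $P=G'\times P''$ in Case 2. The extra factor is acyclic and finitely presented, so it preserves the homology, the stated finiteness property, and the property of being a proper Grothendieck subgroup. ∎

*Proof of Corollary 2.* Theorem 1 gives sufficiency. Conversely, let $P$ be a finitely generated Grothendieck subgroup of a residually finite acyclic group $G$ of type F.

The finitely generated abelian group $H_1P$ has no finite quotients, so it vanishes. The groups $H_nP$ vanish above the cohomological dimension of $G$. Being finitely presented and residually finite, $G$ has solvable word problem, and hence so does $P$. The cycles and boundaries in its bar complex can therefore be enumerated, which gives a recursive presentation of each $H_nP$. Finally, $H_2$ of a finitely presented group is finitely generated. ∎
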